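\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Bell's experiment with one delocalized particle per trial:
Maximal violation and the cost of a missing phase reference}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A single particle shared between two sites cannot violate a Bell
inequality if the observers have no common phase reference. Ashhab
{\it et al.} found that a stream of such particles violates the
Clauser-Horne-Shimony-Holt (CHSH) inequality in about 40\% of the
runs, although not on average. We show that with the same resources
almost every long run comes close to Tsirelson's bound, and we
determine how close. When $M$ particles are used to prepare $M$
target pairs, the largest mean CHSH value is
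$2\sqrt2-(\sqrt2-1)(\log_2M)/M+O(1/M)$. A shortfall of order
$(\log M)/M$ can also be achieved when each trial must end before
the next particle arrives. No device can improve on this order,
even with quantum memory, feedback and communication between
trials. The last statement follows from a device-independent
inequality: a trial whose expected CHSH value is
$2\sqrt2-\epsilon$ consumes at least $1-14\epsilon$ ebits.
\end{abstract}

\maketitle

\section{Introduction}

Whether one particle can display Bell nonlocality \cite{Bell} has
been debated for more than thirty years \cite{Tan}. A particle that
leaves a beam splitter entangles the two outgoing modes. If local
operations conserve particle number, however, this entanglement is
hidden from observers who lack a common phase reference \cite{BRS}.
Ashhab, Maruyama, Brukner and Nori \cite{Ashhab} showed that a
stream of particles can supply its own reference. In their scheme
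each particle prepares one pair of target atoms and is then stored.
About 40\% of the runs violate the CHSH inequality, however long
the runs are, and the average over all runs does not.

Later schemes obtain a reliable violation in other ways. One can
distribute a separable reference in advance \cite{Paterek}. One can
use unaligned devices and let the data decide which inequality is
violated \cite{Wallman,Brask}. One can also spend several particles
on each trial. Two particles give the CHSH value $1+\sqrt2$ without
postselection \cite{Heaney,Kun}, and Brod and Galv\~ao \cite{Brod}
recently reached $2\sqrt2-(2\sqrt2-2)2^{-n}$ with $2n$ photons per
trial and passive linear optics. For general number-conserving
operations, Wiseman and Vaccaro \cite{Wiseman} showed that many
copies hold nearly one accessible ebit per particle. Together with
entanglement concentration \cite{Concentration,Streaming}, this
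implies that Tsirelson's bound $2\sqrt2$ \cite{Tsirelson} can be
approached by collective processing. It does not identify the best
Bell test, which need not use perfect Bell pairs at all.

Here we ask how large the violation of one fixed CHSH inequality
can be when $M$ particles must serve $M$ trials. We find the optimum
up to $O(1/M)$ for all schemes that prepare and then measure
targets, as that of Ref.~\cite{Ashhab} does. We find the order of
the shortfall from $2\sqrt2$ for arbitrary devices, and we show
that this order can be reached in real time. We also show that one
extra rotation in the apparatus of Ref.~\cite{Ashhab} raises the
violation probability of long runs from 40\% to one.

The sharp bound for target schemes relies on the recent proof that
the entanglement of formation is strongly superadditive for two
qubits \cite{Dong}. The bound for arbitrary devices does not use
that theorem. It rests on an entropy inequality that, to our
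knowledge, is new.

\section{The assumption of no shared phase reference in a Bell test}
\label{sec:model}

The source emits $M$ flying particles. Each has its own pair of
modes, one held by Alice and one by Bob, in the state
\begin{equation}
\frac{1}{\sqrt2}\left(\ket{10}+\ket{01}\right).
\end{equation}
The observers may hold any finite-dimensional auxiliary systems,
including further particles of the flying species. Two conditions
express the absence of a phase reference. First, the auxiliary
systems start in a mixture of product states whose factors commute
with the local number of particles of that species. Shared random
numbers are therefore allowed. Second, the Kraus operators of all
local operations commute with this number. Targets and registers
made of other species are unrestricted, and there are no losses, as
in Ref.~\cite{Ashhab}.

A run consists of $M$ consecutive trials. In trial $t$ the
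observers receive fresh, independent, uniformly random settings
$x_t,y_t\in\{0,1\}$. Without communicating, they return outcomes
$a_t,b_t=\pm1$. Every trial is counted. A {\it general protocol} is
subject to no other condition. It may act on all the particles at
once, measure weakly, and reuse its outcomes and post-measurement
states.

We single out two subclasses. In a {\it target protocol}, each
observer separates a target system from his or her memory before
the settings of a trial are drawn. The outcome comes from a
measurement on the target alone, and neither the target nor the
outcome is used again. The targets may have any finite dimension
and may be entangled across trials. In a {\it real-time protocol},
particle $t+1$ arrives only after trial $t$ has ended. The scheme
of Ref.~\cite{Ashhab} belongs to both subclasses. Our protocols use
no communication, while our limits hold even if classical
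communication is allowed between trials.

The two conditions above have a standard consequence
\cite{BRS,Wiseman}. Let $\hat k$ count the flying particles on
Alice's side. No probability changes if $e^{i\theta\hat k}$ is
applied to the input, because Alice's Kraus operators commute with
her total number and her auxiliary state commutes with the
auxiliary number. We may therefore average over $\theta$. The input
becomes a mixture in which the value $k$ has probability
$w_k=2^{-M}\binom Mk$ and carries a maximally entangled state of
Schmidt rank $\binom Mk$. The mean entanglement is
\begin{equation}
\sum_k w_k\log_2\binom Mk=M-H_M,
\label{eq:budget}
\end{equation}
where
\begin{equation}
H_M=-\sum_kw_k\log_2w_k=\frac12\log_2\frac{\pi eM}{2}+O(1/M).
\end{equation}

\section{Statistics of a run}
\label{sec:stat}

The CHSH value of a run is
\begin{equation}
S=\frac1M\sum_{t=1}^M4(-1)^{x_ty_t}a_tb_t .
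\end{equation}
We call a trial lost if its term is negative, and we write $S_t$
for the expectation value of the $t$th term. In a local realistic
model, even one with memory, $S$ exceeds $2+\delta$ with
probability at most $e^{-M\delta^2/32}$ \cite{Memory}. We measure
the quality of a protocol by its total shortfall $\Delta$, in units
of the gap $\kappa$ between the quantum and local bounds:
\begin{equation}
\Delta=M\left(2\sqrt2-\langle S\rangle\right),\qquad
\kappa=2\sqrt2-2 .
\end{equation}

The shortfall also controls individual runs. Conditioned on the
past, each term has mean at most $2\sqrt2$. Markov's inequality for
the sum of these conditional means and the Azuma-Hoeffding
inequality for the fluctuations about them give
\begin{equation}
\Pr\left(S\le2\sqrt2-2\delta\right)\le
\frac{\Delta}{M\delta}+e^{-M\delta^2/32}.
\label{eq:runs}
\end{equation}
Thus almost every long run is almost maximally violating whenever
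$\Delta/M\to0$.

We can now state the main results. For every $M$,
\begin{equation}
\kappa H_M\le\inf_{\rm target}\Delta\le\kappa(H_M+2),
\label{eq:main}
\end{equation}
and consequently
\begin{equation}
\sup_{\rm target}\langle S\rangle=
2\sqrt2-(\sqrt2-1)\frac{\log_2M}{M}+O(1/M).
\label{eq:law}
\end{equation}
Every general protocol obeys
\begin{equation}
\Delta\ge\frac{\kappa H_M}{11}.
\label{eq:general}
\end{equation}
Finally, there is a real-time target protocol with
\begin{equation}
\Delta\le\kappa\left[\tfrac32\log_2M+2\log_2\log_2M+O(1)\right].
\label{eq:realtime}
\end{equation}
The optimal shortfall is therefore of order $\log M$ in each of the
three classes. The protocols are given in Sec.~\ref{sec:protocols},
and the lower bounds are proved in Sec.~\ref{sec:limits}.

We use the following notation. With $X$ and $Z$ the Pauli matrices,
let $\sigma(\alpha)=Z\cos\alpha+X\sin\alpha$, and let $R(\theta)$
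be the real $2\times2$ rotation by $\theta$, so that
$\sigma(\alpha)=R(\alpha)Z$. We identify a state
$\sum\Psi_{ij}\ket i\ket j$ with the matrix $\Psi$, on which
$A\otimes B$ acts as $A\Psi B^T$. The states
$\ket{\Phi^\pm}=(\ket{00}\pm\ket{11})/\sqrt2$ are then $I/\sqrt2$
and $Z/\sqrt2$. The ideal observables are $\sigma(\alpha^*_x)$ and
$\sigma(\beta^*_y)$, with
\begin{equation}
\alpha_0^*=0,\quad\alpha_1^*=\frac\pi2,\quad
\beta_0^*=\frac\pi4,\quad\beta_1^*=-\frac\pi4 .
\label{eq:ideal}
\end{equation}
Their CHSH operator is $\sqrt2(Z\otimes Z+X\otimes X)$. It has the
eigenvalue $2\sqrt2$ on $\ket{\Phi^+}$ and annihilates every state
$\sigma(\theta)/\sqrt2$. In an {\it idle} trial both observers
simply output $+1$. Such a trial has expected value 2 and adds
$\kappa$ to the shortfall.

\section{Specific protocols: Violation in almost every run}
\label{sec:protocols}

\subsection{A condensate that locks its own phase}

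We begin with the apparatus of Ref.~\cite{Ashhab}. Each side has a
storage mode, initially empty. When a particle is emitted, each
observer coherently records in a fresh target whether it arrived,
and moves it into the storage mode if it did. For convenience Bob
then flips his target. Let $\ket k$ be the state with $k$ stored
particles on Alice's side and the rest on Bob's, and let
$T\ket k=\ket{k+1}$. One step acts as
\begin{equation}
\ket k\to L_+\ket k\ket{\Phi^+}+L_-\ket k\ket{\Phi^-},\quad
L_\pm=\frac{1\pm T}{2}.
\end{equation}
The storage modes retain only the total $k$. The targets therefore
behave as identical pairs with one common, uniformly random phase
$\theta$. With the settings of Ref.~\cite{Ashhab}, a long run gives
$(7+3\cos\theta)/4$. The mean is $7/4$, and the violation
probability is $\pi^{-1}\arccos(1/3)\approx0.39$.

We now add one operation. Before the run the observers agree on
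independent angles $\phi_t$, uniform on $[0,2\pi)$. After storing
particle $t$, each rotates his or her target by $R(k\phi_t/2)$. The
rotation is controlled by the local storage mode, which is not
measured. Bob can apply it because his mode holds $t-k$ particles.
The targets are then measured with the settings (\ref{eq:ideal}).

The rotation leaves $\ket{\Phi^+}$ unchanged and turns
$\ket{\Phi^-}$ into $\sigma(k\phi_t)/\sqrt2$. The latter states are
orthogonal to $\ket{\Phi^+}$, and their mutual overlaps
$\cos[(k-k')\phi_t]$ average to $\delta_{kk'}$. After the targets
are traced out and $\phi_t$ is averaged over, the stored state
evolves as
\begin{equation}
\rho\to L_+\rho L_+^\dagger+\mathcal D(L_-\rho L_-^\dagger),
\end{equation}
where $\mathcal D$ removes all coherence between different $k$. We
call the second term a reset. If $r_t$ is its weight at step $t$,
then $S_t=2\sqrt2(1-r_t)$.

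At the start, and after each reset, the stored state is a mixture
of number states. The probability of no reset in the next $n$ steps
is then
\begin{equation}
c_n=\left\|L_+^n\ket k\right\|^2=4^{-n}\binom{2n}{n},
\end{equation}
independently of $k$. Splitting according to the time of the last
reset gives $\sum_{j=0}^tr_jc_{t-j}=1$, with $r_0=1$. Since
$\sum_nc_nz^n=(1-z)^{-1/2}$, the sequence $r_t$ has this same
generating function. Hence
\begin{equation}
S_t=2\sqrt2\left[1-4^{-t}\binom{2t}{t}\right],
\end{equation}
and, since $c_t\le1/\sqrt{\pi t}$,
\begin{equation}
\Delta=2\sqrt2\left[(2M+1)c_M-1\right]\le4\sqrt{2M/\pi}.
\end{equation}
By Eq.~(\ref{eq:runs}) the violation probability tends to one. For
the run length $M=400$ considered in Ref.~\cite{Ashhab}, the
formula gives $\langle S\rangle\approx2.68$.

The mechanism is that of dark-state laser cooling \cite{Aspect}. A
condensate with the wrong relative phase is soon reset, while one
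with nearly the right phase is left alone for a long time. Neither
observer needs to know when a reset occurs.

\subsection{Collective preparation: The optimal shortfall}

The upper bound in Eq.~(\ref{eq:main}) is attained by standard
entanglement concentration with Elias's binning
\cite{Concentration,Streaming}. We include the short argument
because it also gives the statistics of the runs.

Alice measures her total number $k$, and Bob measures $M-k$. They
are left with an equal superposition of the $\binom Mk$ occupation
strings, Bob's string being the complement of Alice's. The strings
are divided into bins whose sizes are the powers of two in the
binary expansion of $\binom Mk$. Both observers measure the bin and
obtain the same result. A bin of size $2^{M-m}$ contains $M-m$
copies of $\ket{\Phi^+}$, which can be moved into targets at fixed
local particle number. These serve $M-m$ ideal trials, and the
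other $m$ trials are idle.

Such a bin occurs with probability $2^{-m}$, so $\langle m\rangle$
is the joint entropy of $k$ and the bin. For fixed $k$, number the
bins $i=1,2,\ldots$ by decreasing size. Each is larger than all the
later ones together, so the mean of $i$ is at most 2. Gibbs'
inequality with the weights $2^{-i}$ bounds the entropy of $i$ by
this mean. Therefore
$\Delta=\kappa\langle m\rangle\le\kappa(H_M+2)$. For $M=400$,
Eq.~(\ref{eq:main}) places the optimal $\langle S\rangle$ between
2.813 and 2.818.

We next bound the probability of a run without violation. Put
$s=\sin(\pi/8)$. Given $m$, the trials are independent, and they
are lost with probability $s^2$ if ideal and $1/4$ if idle. Any
pattern of losses is thus at most $(4s^2)^{-m}$ times as likely as
it is for $M$ ideal trials. Each value of $m$ has probability at
most $(M+1)2^{-m}$, and $\sum_{m\ge0}(8s^2)^{-m}<7$. Since $S\le2$
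requires at least $M/4$ losses, the Chernoff bound gives
\begin{equation}
\Pr(S\le2)\le7(M+1)e^{-\Gamma M},
\end{equation}
where
\begin{equation}
\Gamma=\frac14\ln\frac{1}{4s^2}+\frac34\ln\frac{3}{4(1-s^2)}
\approx0.037 .
\end{equation}
No quantum experiment has a larger exponent, whatever its
resources. By Tsirelson's bound each trial is lost with conditional
probability at least $s^2$. The number of losses therefore
stochastically dominates a binomial variable, for which the
exponent $\Gamma$ is exact.

\subsection{Real-time preparation with a small register}

We now prove Eq.~(\ref{eq:realtime}). The protocol is related to
the streaming concentration of Blume-Kohout, Croke and Gottesman
\cite{Streaming}. Their output has an indefinite length, and a
failed request for a pair disturbs it. We need pairs on a fixed
schedule, so we test for failure at every step and bound its cost.

Fix an integer $K$. The run is divided into cycles, each starting
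with empty storage modes and blank registers. After $\tau$
particles of a cycle, the memories are in the unnormalized state
\begin{equation}
\sum_k\sum_{j=0}^{d_k-1}\ket{k,j}_A\ket{\tau-k,j}_B ,
\end{equation}
where $j$ is the register content and the integers $d_k$ are known
functions of $\tau$. Initially $d_0=1$ and all other $d_k$ vanish.
Alice absorbs a new mode with occupation $n\in\{0,1\}$ by the
number-conserving isometry
\begin{equation}
\ket{k,j}\ket n\to\ket{k+n,\,j+nd_{k+1}}\ket0 .
\end{equation}
Bob stores his particle and updates $j$ in the same way, using his
own occupations $\tau-k$ and $1-n$ as controls. The form of the
state is preserved, with $d_k\to d_k+d_{k-1}$.

The first $K$ trials of a cycle are idle. After each later
absorption, both observers perform the two-outcome projective test
``$d_k$ is odd and $j=d_k-1$''. They always obtain the same answer.
If it is yes, the trial is idle and a new cycle begins. If it is
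no, every sector contains an even number of terms, and each
observer moves the last binary digit of $j$ into a target. The
targets are then exactly in the state $\ket{\Phi^+}$, uncorrelated
with the memories, and $d_k\to\lfloor d_k/2\rfloor$.

Follow the branch in which no test has given yes, starting from a
normalized state and without renormalizing. Just before each test,
every term has squared amplitude $2^{-K-1}$. A register of $K+1$
qubits therefore suffices. The tests only remove weight, so by
induction and Hoeffding's inequality
\begin{equation}
d_k2^{-K-1}\le2^{-\tau}\binom\tau k\le e^{-2(k-\tau/2)^2/\tau}.
\end{equation}
It follows that at most $W=1+\sqrt{2M(K+1)}$ sectors are occupied.
Each contributes at most one term to the answer yes. The
probability that a given cycle is interrupted before the run ends
is thus at most $F=MW2^{-K-1}$.

For $F<1$ the mean number of cycles is at most $1/(1-F)$. Each has
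at most $K+1$ idle trials, so
\begin{equation}
\Delta\le\frac{\kappa(K+1)}{1-F}.
\end{equation}
The choice $K=\lceil\frac32\log_2M+2\log_2\log_2M\rceil$ gives
$F=O[(\log M)^{-3/2}]$, and Eq.~(\ref{eq:realtime}) follows.

\section{Limits on all protocols: Entanglement spent in a Bell test}
\label{sec:limits}

We write $E$ for the entanglement entropy of a pure state and $E_F$
for its convex roof, the entanglement of formation, both in ebits.
Neither increases on average under local operations and classical
communication \cite{BDSW}. For any finite-dimensional initial state
$\rho$, and with no superselection rule, we will prove that
\begin{equation}
\Delta\ge\frac{\kappa}{C}\left[M-E_F(\rho)\right],
\label{eq:converse}
\end{equation}
with $C=1$ for target protocols and $C=11$ for general ones. In our
problem Eq.~(\ref{eq:budget}) gives $E_F(\rho)\le M-H_M$ for the
averaged input. The lower bounds in Eqs.~(\ref{eq:main}) and
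(\ref{eq:general}) then follow.

Both cases use a standard normal form \cite{Masanes}. Let $O_x$ be
the difference of Alice's two effects for setting $x$. Append a
qubit in the state $\ket0$. The observable
$O_x\otimes Z+\sqrt{1-O_x^2}\otimes X$ squares to the identity and
reproduces her measurement. By Jordan's lemma, her two observables
split into common blocks of dimension at most two. We pad each
one-dimensional block with a state on which both observables have
the opposite sign. After the same steps for Bob, each local space
is a qubit times a block label. In suitable bases the observables
within a pair of blocks are $\sigma(\alpha_x)$ and
$\sigma(\beta_y)$, where
\begin{equation}
\alpha_x=\alpha_x^*+(-1)^x\mu,\qquad
\beta_y=\beta_y^*+(-1)^y\nu .
\label{eq:jordan}
\end{equation}
The angles $\mu,\nu\in[-\pi/4,\pi/4]$ depend on Alice's and Bob's
labels, respectively.

\subsection{Target protocols: The sharp bound}

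We need two known results. The first is strong superadditivity
\cite{Dong}: if $A$ and $B$ are qubits and $A'$ and $B'$ are
finite dimensional, then every joint state satisfies
\begin{equation}
E_F(AA'\!:\!BB')\ge E_F(A\!:\!B)+E_F(A'\!:\!B').
\label{eq:ssa}
\end{equation}
The second \cite{Zhu} is that two qubits with expected CHSH value
$\bar S$ satisfy
\begin{equation}
E_F\ge1-\frac{2\sqrt2-\bar S}{\kappa}.
\label{eq:single}
\end{equation}

For completeness we verify Eq.~(\ref{eq:single}). It suffices to
treat pure states. For Schmidt probabilities $(1\pm\sqrt z)/2$ one
has $\bar S\le2\sqrt{2-z}$ \cite{Horodecki}. Both
$1-E=\sum_{n\ge1}z^n/[2n(2n-1)\ln2]$ and
$(2\sqrt2-2\sqrt{2-z})/\kappa$ are power series in $z$ with no
constant term and with positive coefficients summing to one. The
ratio of the first coefficient sequence to the second grows by the
factor $4n/(2n+1)>1$ from order $n$ to order $n+1$. Their
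difference thus changes sign once, from negative to positive, and
the first series is the smaller on $[0,1]$.

Now let $\rho_t$ be the joint state of the memories after trial
$t$, with $\rho_0=\rho$. Bring the targets of trial $t$ into normal
form and measure their block labels. This changes neither $S_t$ nor
the average state of the memories, and it cannot increase the mean
entanglement. For each pair of labels, apply Eq.~(\ref{eq:ssa}) to
the two qubits and the memories, and apply Eq.~(\ref{eq:single}) to
the qubits. Averaging over the labels and using the convexity of
$E_F$ gives
\begin{equation}
E_F(\rho_{t-1})\ge1-\frac{2\sqrt2-S_t}{\kappa}+E_F(\rho_t).
\end{equation}
The sum over $t$ is Eq.~(\ref{eq:converse}) with $C=1$.

\subsection{Arbitrary devices: Entanglement consumed by one trial}

This argument fails when the outcomes are kept, because the
memories can be more entangled given the outcomes than they are in
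their average state. We must instead bound the entanglement
destroyed by the measurements actually performed.

Existing estimates are too weak for this purpose. The bound on the
measurement-induced loss in Ref.~\cite{Dong} gives about $0.60$
ebit for ideal CHSH statistics. Reference~\cite{Yuen} certifies
entanglement proportional to the number of parallel games, but not
one ebit per game. Bounds based on conditional entropy, as in
Ref.~\cite{Bancal}, fall below one ebit by a term of order
$\epsilon\log(1/\epsilon)$ at the CHSH value $2\sqrt2-\epsilon$.
Summed over the run, that term is of order $\Delta\log(M/\Delta)$,
which can match $H_M$ with $\Delta$ bounded. We need a correction
that is linear in $\epsilon$.

Let a trial with expected value $\bar S$ be performed on a pure
state $\psi$ with arbitrary local instruments. Let $\psi'$ be the
pure state that remains, given the settings, the outcomes and all
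Kraus indices. We will show that
\begin{equation}
E(\psi)-\langle E(\psi')\rangle\ge
1-11\,\frac{2\sqrt2-\bar S}{\kappa}.
\label{eq:consume}
\end{equation}
Since $11/\kappa<14$, this is the inequality quoted in the
abstract. To deduce Eq.~(\ref{eq:converse}), take an optimal
pure-state decomposition of $\rho$ and condition on the complete
history, so that the state is always pure. Operations between
trials do not increase the mean of $E$. Equation~(\ref{eq:consume})
is linear in $\bar S$, so it can be averaged over histories and
summed over trials. The result is $E_F(\rho)\ge M-11\Delta/\kappa$.

It suffices to prove Eq.~(\ref{eq:consume}) for the projective
measurements of the normal form. Indeed, let $V$ be the isometry
into the normal form, $\Pi$ the projector for some outcome, and
$G_i$ the actual Kraus operators for that outcome. Then
$\sum_iG_i^\dagger G_i=V^\dagger\Pi V$. Hence $G_i=G_i'\Pi V$,
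where the $G_i'$ form a complete measurement on the range of
$\Pi V$. This further local measurement can only lower the mean
entanglement.

Fix $x$ and $y$. The local rotations $R[-(-1)^x\mu/2]$ and
$R[-(-1)^y\nu/2]$, controlled coherently by the block labels, turn
the two observables into the ideal ones. Let $1-\eta_{xy}$ be the
weight of $\ket{\Phi^+}$ in the rotated state of the qubits. In
Sec.~\ref{sec:entropy} we show that the measurement destroys at
least $1-11\eta_{xy}$ ebits on average. It remains to check that
\begin{equation}
\frac14\sum_{x,y}\eta_{xy}\le\frac{2\sqrt2-\bar S}{\kappa}.
\label{eq:eta}
\end{equation}

We use an operator inequality in each pair of blocks, in the manner
of Ref.~\cite{Kaniewski}. Let $\mathcal B$ be the CHSH operator.
Let $P$ be the average over $x$ and $y$ of the projectors onto
$R(\varphi_{xy}/2)/\sqrt2$, where
$\varphi_{xy}=(-1)^x\mu-(-1)^y\nu$. These are the states that the
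rotations take to $\ket{\Phi^+}$. Equation~(\ref{eq:eta}) therefore
follows from
\begin{equation}
2\sqrt2-\mathcal B-\kappa(1-P)\ge0 .
\label{eq:operator}
\end{equation}

All these operators are real and symmetric, so we may work with
real $2\times2$ matrices. These split into two orthogonal planes,
spanned by the $R(\theta)$ and by the $\sigma(\theta)$. We identify
each plane with the complex numbers by sending the matrix with
angle $\theta$ to $e^{i\theta}$. We have
\begin{align}
\sigma(\alpha)R(\theta)\sigma(\beta)&=R(\alpha-\beta-\theta),
\nonumber\\
\sigma(\alpha)\sigma(\theta)\sigma(\beta)&=
\sigma(\alpha+\beta-\theta).
\end{align}
Thus $\mathcal B$ acts on the two planes as $z\to b_-\bar z$ and
$z\to b_+\bar z$, with
$b_\mp=\sum_{x,y}(-1)^{xy}e^{i(\alpha_x\mp\beta_y)}$. From
Eq.~(\ref{eq:jordan}),
\begin{align}
b_-&=2\sqrt2\,(\cos\mu\cos\nu-i\sin\mu\sin\nu),\nonumber\\
b_+&=2\sqrt2\,(-\cos\mu\sin\nu+i\sin\mu\cos\nu).
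\end{align}

On the second plane $P=0$ and
$|b_+|^2=4(1-\cos2\mu\cos2\nu)\le4$, so Eq.~(\ref{eq:operator})
holds there. On the first plane $P$ acts as
$z\to(z+\lambda\bar z)/2$, with $\lambda=\cos\mu\cos\nu$. The
operator in Eq.~(\ref{eq:operator}) then has the eigenvalues
\begin{equation}
\sqrt2+1\pm
\sqrt{(\sqrt2+1)^2\lambda^2+8\sin^2\mu\sin^2\nu}\,.
\end{equation}
They are nonnegative, because
$1-\lambda^2\ge\sin^2\mu\ge2\sin^2\mu\sin^2\nu$ and
$2(\sqrt2+1)^2>8$. This proves Eq.~(\ref{eq:eta}).

\subsection{An entropy inequality near a Bell state}
\label{sec:entropy}

We now prove the remaining step. Let $\psi$ be a pure state in
which each observer holds a qubit and an arbitrary
finite-dimensional system. Suppose that $\ket{\Phi^+}$ has weight
$1-\eta$ in the state of the qubits, and that the qubits are
measured with one pair of the ideal settings (\ref{eq:ideal}). If
the outcome pair $\omega$ has probability $p_\omega$ and leaves the
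state $\psi_\omega$, then
\begin{equation}
E(\psi)-\sum_\omega p_\omega E(\psi_\omega)\ge1-11\eta .
\label{eq:lemma}
\end{equation}
We obtain this by differentiating an interpolated norm inequality,
a method familiar from entropic uncertainty relations
\cite{Hirschman}. The main point is to construct an analytic family
that joins the measurement to a map that contracts the trace norm
by the factor $1/\sqrt2$.

Pad the two additional systems to equal dimension. With
$J=R(\pi/2)$, write the coefficient matrix of $\psi$ as
\begin{equation}
\Psi=\frac{I\otimes u+X\otimes v_1+Z\otimes v_2+J\otimes v_3}
{\sqrt2}.
\label{eq:expand}
\end{equation}
In terms of the Schatten norms $\|\cdot\|_p$, we have
$\|u\|_2^2=1-\eta$ and $\sum_i\|v_i\|_2^2=\eta$. Let $\xi$ and
$\chi$ be Alice's and Bob's real unit eigenvectors for the outcome
$\omega$, and define
\begin{equation}
q_\omega=\frac{(\xi^T\chi)^2}{2},\qquad
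n_\omega=\frac{\xi^T(X,Z,J)\chi}{\xi^T\chi}.
\end{equation}
The $q_\omega$ are the ideal probabilities, equal to $s^2/2$ or
$(1-s^2)/2$, where again $s=\sin(\pi/8)$. The unnormalized state
after the measurement is
$\pm\sqrt{q_\omega}\,(u+n_\omega\cdot v)$.

The four matrices $\xi\chi^T$ form an orthonormal basis, as do
$(I,X,Z,J)/\sqrt2$. Consequently
\begin{equation}
\sum_\omega q_\omega n_\omega=0,\qquad
\sum_\omega q_\omega n_{\omega i}n_{\omega j}=\delta_{ij}.
\label{eq:orth}
\end{equation}
Writing $\xi$ and $\chi$ in polar form also gives
\begin{equation}
n_{\omega1}^2+n_{\omega2}^2=1+n_{\omega3}^2=\frac1{2q_\omega}
\le\frac1{s^2}.
\label{eq:size}
\end{equation}

On the annulus $1/6\le|\zeta|\le1$ define
\begin{equation}
f(\zeta)=\frac{36\zeta+\zeta^{-1}}{37},\quad
g(\zeta)=\frac{36\zeta-\zeta^{-1}}{35}\cdot\frac{6+f(\zeta)}{7}.
\end{equation}
These functions satisfy $f(1)=g(1)=1$, $f'(1)=35/37$ and
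$g'(1)=37/35+5/37<6/5$. Let $\Lambda_\zeta$ be the linear map that
sends any matrix of the form (\ref{eq:expand}) to the four matrices
\begin{equation}
Y_\omega=u+f(\zeta)(n_{\omega1}v_1+n_{\omega2}v_2)
+g(\zeta)n_{\omega3}v_3 .
\end{equation}
We give its output the norm
$\|Y\|_{(p)}=(\sum_\omega q_\omega\|Y_\omega\|_p^p)^{1/p}$, and we
estimate $\Lambda_\zeta$ on the two boundary circles.

On the outer circle, $\zeta=e^{i\phi}$, we have
$f=\cos\phi+\frac{35}{37}i\sin\phi$, so $|f|\le1$. The squared
moduli of the two factors of $g$ satisfy
\begin{align}
1+\tfrac{144}{1225}\sin^2\phi&\le
1+\tfrac{288}{1225}(1-\cos\phi),\nonumber\\
\tfrac1{49}\left(36+12\cos\phi+|f|^2\right)&\le
1-\tfrac{300}{1225}(1-\cos\phi),
\end{align}
so $|g|\le1$ as well. By Eq.~(\ref{eq:orth}), for every $\zeta$,
\begin{align}
\|\Lambda_\zeta\Psi\|_{(2)}^2={}&\|u\|_2^2
+|f|^2\left(\|v_1\|_2^2+\|v_2\|_2^2\right)\nonumber\\
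&+|g|^2\|v_3\|_2^2 .
\label{eq:two}
\end{align}
Hence $\|\Lambda_\zeta\Psi\|_{(2)}\le\|\Psi\|_2$ for all $\Psi$
when $|\zeta|=1$.

On the inner circle, $\zeta=e^{i\phi}/6$, the value
$f=\frac{12}{37}\cos\phi$ is real, and $g$ is imaginary with
$|g|\le\frac{12}{35}|\sin\phi|$. Thus
$f^2+|g|^2\le(12/35)^2<s^2$. Since $iJ$ is the third Pauli matrix,
Eq.~(\ref{eq:size}) shows that
\begin{equation}
\varrho_\omega=\tfrac12\left[I+f(n_{\omega1}X+n_{\omega2}Z)
-g\,n_{\omega3}J\right]
\end{equation}
is a density matrix. By Eq.~(\ref{eq:orth}), the positive operators
$2q_\omega\varrho_\omega$ sum to $I$. Moreover
\begin{equation}
\sqrt2\,q_\omega Y_\omega=
\tr_1\left[(2q_\omega\varrho_\omega\otimes I)\Psi\right],
\end{equation}
where $\tr_1$ is the trace over the $2\times2$ factor. The direct
sum over $\omega$ of the right-hand sides is a completely positive,
trace-preserving map of $\Psi$. Such a map does not increase the
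trace norm of any matrix. Hence
$\|\Lambda_\zeta\Psi\|_{(1)}\le\|\Psi\|_1/\sqrt2$ for all $\Psi$
when $|\zeta|=1/6$.

We now use Stein's interpolation theorem \cite{Stein}. It concerns
a bounded analytic family of linear maps on the strip
$0\le\mathrm{Re}\,z\le1$, acting between matrix algebras with
$p$-norms defined by positively weighted traces. If the $2\to2$
norms are at most $N_0$ on $\mathrm{Re}\,z=0$ and the $1\to1$ norms
are at most $N_1$ on $\mathrm{Re}\,z=1$, then the $p\to p$ norm at
$z=\theta$ is at most $N_0^{1-\theta}N_1^\theta$, where
$p=2/(1+\theta)$. Taking $\zeta=6^{-z}$, we find
\begin{equation}
\|\Lambda_{6^{-\theta}}\Psi\|_{(p)}\le2^{-\theta/2}\|\Psi\|_p ,
\qquad0\le\theta\le1 .
\label{eq:interp}
\end{equation}

For our normalized $\Psi$, both sides equal one at $\theta=0$. We
raise them to the power $p$ and compare derivatives there. This is
legitimate because $\tr|Y|^p$ is continuously differentiable in
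$(Y,p)$ for $p>1$. The derivative of the right-hand side is
$[E(\psi)-1]\ln2$.

On the left, the eigenvalues of $Y_\omega Y_\omega^\dagger$ at
$\theta=0$ are the Schmidt probabilities of $\psi_\omega$
multiplied by $p_\omega/q_\omega$. Varying the exponent therefore
contributes $(\ln2)\sum_\omega p_\omega E(\psi_\omega)-D$, where
$D=\sum_\omega p_\omega\ln(p_\omega/q_\omega)$. By
Eq.~(\ref{eq:two}) and the values of $f'(1)$ and $g'(1)$, varying
$\zeta$ contributes at least $-\frac{12}5\eta\ln6$. We conclude
that
\begin{equation}
E(\psi)-\sum_\omega p_\omega E(\psi_\omega)\ge
1-\frac{D+\frac{12}5\eta\ln6}{\ln2}.
\label{eq:almost}
\end{equation}

Finally we bound $D$. For probability distributions on a finite set
with $q_*=\min_\omega q_\omega<1/2$, the logarithmic Sobolev
inequality of Diaconis and Saloff-Coste \cite{Diaconis} reads
\begin{equation}
D\le\frac{\ln(1/q_*-1)}{1-2q_*}
\Big[1-\Big(\sum_\omega\sqrt{p_\omega q_\omega}\Big)^2\Big].
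\end{equation}
For $q_*=s^2/2$ the prefactor is less than 3. At $\zeta=1$,
Eq.~(\ref{eq:orth}) gives $u=\sum_\omega q_\omega Y_\omega$, so
$\sqrt{1-\eta}\le\sum_\omega\sqrt{p_\omega q_\omega}$ by the
triangle inequality. Hence $D\le3\eta$. Since
$3+\frac{12}5\ln6<7.31<11\ln2$, Eq.~(\ref{eq:almost}) implies
Eq.~(\ref{eq:lemma}). This completes the proofs of
Eqs.~(\ref{eq:consume}) and (\ref{eq:general}).

\section{Conclusion}

We have shown that the violation obtained from a stream of
delocalized particles need not be probabilistic. With one particle
per trial and no shared reference, almost every long run comes
close to Tsirelson's bound. For target protocols, the missing
reference costs the equivalent of between $H_M$ and $H_M+2$ idle
trials in the whole run, where $H_M\approx\frac12\log_2M$. A
logarithmic cost is also attainable in real time, and no device can
avoid it. The bounds (\ref{eq:converse}) and (\ref{eq:consume}) do
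not refer to particle number, so they apply to any sequential CHSH
experiment with entanglement between the pairs.

Two constants remain undetermined. We do not know whether the
factor 11 in Eq.~(\ref{eq:consume}) can be replaced by 1, which
would extend Eq.~(\ref{eq:law}) to all devices. For real-time
target protocols, our upper and lower bounds differ asymptotically
by a factor of three.

\end{document}
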